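\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\X}{\mathfrak X}\newcommand{\h}{\mathfrak h}
\newcommand{\cS}{\mathcal S}
\setlist[enumerate]{itemsep=2pt,topsep=5pt}
\numberwithin{equation}{section}

\title{Formal rigidity of groups of holomorphic germs\\ in several variables}
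\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that formal conjugacies between large groups of germs of
biholomorphisms of $(\C^n,0)$ converge. Largeness is a condition on one
finite jet of the group. It does not restrict the linear part, involves no
small divisors, and allows volume-preserving and symplectic groups. For
$n=1$ it is equivalent to nonsolvability, so the theorem of Cerveau, Moussu,
and Ramis extends to every dimension. For $n\ge2$ we also prove convergence
for every group whose linear part is Zariski dense in $\SL(n,\C)$ or
$\Sp(n,\C)$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Diff$ be the group of germs of biholomorphisms of $(\C^n,0)$. A
subgroup $\Gamma<\Diff$ is \emph{formally rigid} if every formal
diffeomorphism $H$ of $(\C^n,0)$ with $H\Gamma H^{-1}\subset\Diff$ is
convergent. The formal class of such a group determines its holomorphic
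class. In one variable, every nonsolvable group is formally rigid. The
problem is to extend this theorem to $n\ge2$, where the sectorial
classification used in its proof is not available.

We obtain an extension in every dimension. The group need not be finitely
generated. It may consist of germs tangent to the identity, and its linear
parts may have arbitrarily bad small divisors.

\subsection{Large groups}
For $k\ge1$, let $\X_k$ be the space of polynomial vector fields on $\C^n$
that are homogeneous of degree $k+1$. Fix one of the following three
families of subspaces $\h_k\subset\X_k$:
\begin{enumerate}[label=(\roman*)]
\item all fields, if $n=1$;
\item the divergence-free fields, if $n\ge2$;
\item the Hamiltonian fields of a constant symplectic form, if $n$ is even.
\end{enumerate}
Write $j^m f$ for the $m$-jet of $f$ at zero. We regard the group of
invertible $m$-jets as a real algebraic group. For $k\ge0$, let
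$G_k(\Gamma)$ be the Zariski closure of $j^{k+1}\Gamma$ in that group. The
\emph{leading terms} of $\Gamma$ are the real vector spaces
\[
 L_k(\Gamma)=\{X\in\X_k:\ \id+X\in G_k(\Gamma)\}\qquad(k\ge1).
\]
We write $\C L_k(\Gamma)$ for the complex span.

\begin{definition}[Large group]
A subgroup $\Gamma<\Diff$ is \emph{large} if there are $1\le k<l$ with
$\h_k\subset\C L_k(\Gamma)$ and $\h_l\subset\C L_l(\Gamma)$.
\end{definition}

\begin{theorem}[Formal rigidity of large groups]\label{thm:large}
For every $n\ge1$, every large subgroup of $\Diff$ is formally rigid.
\end{theorem}

The hypothesis is read from $j^{l+1}\Gamma$. It holds if $\Gamma$ is Zariski
dense in the group of all formal diffeomorphisms, in the volume-preserving
group ($n\ge2$), in the symplectic group, or in a subgroup of finite
codimension in one of them. For $n\ge2$ it holds as soon as $\Gamma$
contains germs tangent to the identity whose quadratic terms span $\h_1$.
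Any group becomes large after adjoining finitely many germs, which can be
taken tangent to the identity to any prescribed order.

For $n=1$, the commutator subgroup of a nonsolvable group is nonabelian and
tangent to the identity. It therefore contains germs with two different
orders of tangency, and the group is large. Conversely, a large group is
nonsolvable by Lemma~\ref{lem:brackets}. Thus Theorem~\ref{thm:large}
contains the classical theorem, with a proof that uses no summability.

\subsection{A criterion on the linear part}
In several variables the linear part alone can force convergence.

\begin{theorem}[Zariski-dense linear part]\label{thm:linear}
Let $n\ge2$. Suppose that the complex Zariski closure of
$\{Df(0):f\in\Gamma\}$ contains $\SL(n,\C)$, or contains the group
$\Sp(n,\C)$ of a symplectic form on $\C^n$. Then $\Gamma$ is formally rigid.
\end{theorem}

No assumption is made on the nonlinear terms. The linear part may be
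discrete and contain no contraction, or it may be unitary. For $n=2$ the
theorem applies to every group whose linear part is not virtually solvable.

\begin{corollary}[Smooth conjugacy implies analytic conjugacy]\label{cor:smooth}
Let $\Gamma$ be a group of real-analytic diffeomorphism germs of $(\R^n,0)$
whose complexification satisfies the hypothesis of
Theorem~\ref{thm:large} or Theorem~\ref{thm:linear}. If a $C^\infty$ germ
conjugates $\Gamma$ to a group of real-analytic germs, then its Taylor
series converges and gives an analytic conjugacy.
\end{corollary}

Nonsolvability is not enough when $n\ge2$. A group acting only on the first
$n-1$ coordinates commutes with every formal change of the last coordinate.
An irreducible linear part is not enough either: a linear group preserving a
quadratic form $q$ commutes with $z\mapsto\varphi(q(z))z$ for every formal
unit $\varphi$. Our conditions are sufficient but not necessary. We do not
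characterize all formally rigid groups, which for abelian groups is a
question about small divisors.

\subsection{Historical background}
\paragraph{One variable.}
For a single germ, convergence of formal conjugacies holds at an attracting
or repelling fixed point. It can fail at an indifferent one, through small
divisors \cite{Siegel,Bruno} or through the moduli of \'Ecalle and Voronin
\cite{Ecalle,Voronin}. These obstructions disappear for nonsolvable groups.
That result is due to Cerveau and Moussu \cite{CM} and Ramis \cite{Ramis};
see also Elizarov, Ilyashenko, Shcherbakov, and Voronin \cite{EISV}. It
underlies the formal rigidity of generic singularities of planar foliations.

\paragraph{Several variables.}
The convergence theorems known to us assume a contraction, an arithmetic
condition, or a semisimple ambient group. Groups containing a contraction
are handled by Poincar\'e's argument. Stolovitch linearized commuting
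families under a Bruno condition \cite{Stolovitch}. Guillemin--Sternberg and
Kushnirenko linearized analytic actions of semisimple Lie algebras
\cite{GS,Kushnirenko}, and Cairns and Ghys treated higher-rank lattices
\cite{CG}. Rodriguez Hertz and Wang recently extended the lattice case to
measurable cocycles of analytic germs \cite{RHW}. We know of no earlier
counterpart for $n\ge2$ of the theorem on nonsolvable groups.

\subsection{Relation to earlier work}
Our approach comes from the convergence proofs in \cite{RHW}, which use two
devices. In Part~II of that paper, a finite truncation is rescaled to the
radius where its norm first reaches a threshold, and is then estimated with
constants independent of its order. In Part~III, the coefficients are
examined at degrees where their growth sets a record, and normalized
logarithmic profiles are followed to a limit in a fixed compact space. In
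both cases the contradiction comes from a lattice, through a spectral gap or
an invariant probability on convex functions.

We use both devices without a lattice. Our profiles are plurisubharmonic,
and Siu's theorem on Lelong numbers replaces the invariant probability. At
the threshold radius, two incompatible power bounds replace the spectral
gap. No theorem of \cite{RHW} is needed.

Several other ingredients are adapted from earlier work. The contour
argument in Section~\ref{sec:upper} is a finite-order form of the
Ramis--Sibuya construction \cite{RS}, and the opposition of two growth rates
is modeled on Ramis's proof. Approximation of flows by words goes back to
Nakai \cite{Nakai}; see Loray and Rebelo \cite{LR} for several variables.
Section~\ref{sec:commutators} combines Ghys's estimate for commutators
\cite{Ghys} with the Solovay--Kitaev algorithm \cite{DN}. Zariski closures
of groups of germs were studied by Martelo and Rib\'on \cite{MR}.

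\subsection{Organization of the proof}
Section~\ref{sec:jets} records the properties of leading terms.
Section~\ref{sec:profiles} treats groups with an eigenvalue off the unit
circle. Sections~\ref{sec:lower} and~\ref{sec:upper} treat groups tangent to
the identity: a divergent conjugacy must diverge more slowly than every
Gevrey rate, and also at least at one definite Gevrey rate.
Section~\ref{sec:commutators} produces germs tangent to the identity when
all eigenvalues have modulus one. The theorems are deduced in
Section~\ref{sec:main}.

\section{Finite jets and leading terms}\label{sec:jets}
We fix a formal diffeomorphism $H$. After composing it on the left with a
linear map, we assume that $DH(0)=I$. Put
\[
 \tilde f=HfH^{-1},\qquad \cS=\{f\in\Diff:\ \tilde f\in\Diff\}.
\]
The set $\cS$ is a group. We must prove that $H$ converges when $\cS$
contains a group of one of the two specified kinds.

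Let $\Diff_K$ be the group of germs $\id+O(|z|^{K+1})$. Then
$[\Diff_K,\Diff_K]\subset\Diff_{2K}$ for $K\ge1$. We use a Hermitian product
$\langle\cdot,\cdot\rangle$, linear in the first variable, and write $B_s$
for the open ball of radius $s$. The bracket of vector fields is
$[X,Y]=DY\cdot X-DX\cdot Y$.

\begin{lemma}[Brackets of leading terms]\label{lem:brackets}
For every $\Gamma<\Diff$,
\[
 [L_k(\Gamma),L_l(\Gamma)]\subset L_{k+l}([\Gamma,\Gamma])
 \subset L_{k+l}(\Gamma).
\]
If $\Gamma$ is large, then $\h_k\subset\C L_k(\Gamma)$ for infinitely many
$k$. Its commutator subgroup and its finite-index subgroups are large.
\end{lemma}
\begin{proof}
The projections between the groups $G_k(\Gamma)$ are surjective on Lie
algebras. Hence $X\in L_k(\Gamma)$ and $Y\in L_l(\Gamma)$ are leading terms
of elements of the Lie algebra of $G_{k+l}(\Gamma)$. The bracket of these
elements is $[X,Y]$, since all higher terms are truncated. The Zariski
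closure of a commutator subgroup contains the commutator subgroup of the
closure. This gives the inclusions.

For $k\ne l$, the brackets $[\h_k,\h_l]$ span $\h_{k+l}$. For $n=1$ this is
the formula $[z^{k+1}\partial,z^{l+1}\partial]=(l-k)z^{k+l+1}\partial$. For
$n\ge2$ the span is a submodule of $\h_{k+l}$, which is irreducible under
$\SL(n,\C)$ or $\Sp(n,\C)$. It contains the nonzero field
$[x^{k+1}\partial_y,y^{l+1}\partial_x]$, where $x,y$ are two coordinates,
taken conjugate in the Hamiltonian case. This argument also applies to
$k=l$ when $n\ge2$.

If the degrees $k<l$ witness largeness of $\Gamma$, every degree $l+ik$ with
$i\ge1$ therefore has the required property for $[\Gamma,\Gamma]$. Finally,
$\id+L_k(\Gamma)$ lies in the identity component of $G_k(\Gamma)$, so it is
unchanged on passing to finite index.
\end{proof}

\begin{lemma}[Values and first jets]\label{lem:values}
Let $z\ne0$.
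\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $k\ge1$, the values at $z$ of the fields in $\h_k$ span
$\C^n$.
\item Let $\mathfrak l$ be the sum of infinitely many of the spaces $\h_k$.
There is $Y\in\mathfrak l$ with $Y(z)=z$ and $DY(z)=0$. For every $v\ne0$
there is $Z\in\mathfrak l$ with $Z(z)=0$ and $\langle DZ(z)v,z\rangle\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=1$, two different powers realize every $1$-jet at $z$. Let $n\ge2$.
The space $\h_k$ contains $\beta(d\varphi,\cdot)$ for every homogeneous
polynomial $\varphi$ of degree $k+2$. Here $\beta$ is any constant bivector
in the divergence-free case, and the Poisson bivector in the Hamiltonian
case. The covector $d\varphi(z)$ is arbitrary, which proves (a).

Choose coordinates $(z_1,z')$ in which $z=(1,0)$. As $k$ takes three
different values and $|a|\le2$, the monomials $z_1^{k+2-|a|}(z')^a$ span all
$2$-jets of functions at $z$. Thus $\mathfrak l$ realizes the $1$-jet at $z$
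of every constant field, and of every field $w\mapsto A(w-z)$ with $A$ in
$\mathfrak{sl}(n,\C)$ or $\mathfrak{sp}(n,\C)$, respectively. For either
algebra the vectors $Av$ fill $\C^n$. This proves (b).
\end{proof}

\section{Plurisubharmonic profiles and an expanding eigenvalue}
\label{sec:profiles}
We use two facts about a connected complex projective manifold
$\widehat Y$ with a smooth closed real $(1,1)$-form $\theta$. First, if $U$
is a nonempty open set, a family of $\theta$-plurisubharmonic functions $v$
for which $\sup_Uv$ stays in a bounded interval is relatively compact in
$L^1(\widehat Y)$, and its limits are $\theta$-plurisubharmonic \cite{GZ}.
Second, for such a function and $c>0$, the points with Lelong number at
least $c$ form a proper analytic subset \cite{Siu}. This subset is algebraic
by Chow's theorem.

\begin{proposition}[An expanding eigenvalue]\label{prop:expanding}
Let $\Gamma<\cS$ and $f_0\in\Gamma$. Let $\lambda$ be an eigenvalue of
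$Df_0(0)$ of maximal modulus, with eigenvector $\xi$, and suppose that
$|\lambda|>1$. Then $H$ converges in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the orbit of $\xi$ under the linear part of $\Gamma$ is Zariski dense
in $\C^n$;
\item $\Gamma$ is large.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $k=0$ in case (a). In case (b), choose $k\ge1$ with
$\h_k\subset\C L_k(\Gamma)$. Pass to a finite-index subgroup for which the
\emph{complex} Zariski closure $\mathbf G$ of $j^{k+1}\Gamma$ is connected,
and replace $f_0$ by a power in this subgroup. The hypotheses persist.

\emph{Step 1: an orbit of curves.}
Let $\mathcal A$ be the vector space of polynomial curves
$y(t)=y_1t+\cdots+y_{k+1}t^{k+1}$ in $\C^n$. Jets act on it by
$f\cdot y=j^{k+1}(f\circ y)$. This action commutes with the scalings
$(s\star y)(t)=y(st)$. No power $\lambda^m$ with $m\ge2$ is an eigenvalue of
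$Df_0(0)$. Solving degree by degree, we obtain $y_*\in\mathcal A$ with
linear coefficient $\xi$ and
\[
 f_0\cdot y_*=\lambda\star y_*.
\]
The orbit $Y=\mathbf G\cdot y_*$ is a smooth irreducible quasi-affine
variety. It is preserved by $\lambda^{\pm1}\star$, and $\Gamma\cdot y_*$ is
Zariski dense in it.

For $x\in\C^n$, write $y^x(t)=y(t)+t^{k+1}x$. If $y$ lies in a compact
subset of $Y$ and $x$ is small, then $y^x\in Y$. In case (a) this holds
because $Y$ is open in $\mathcal A=\C^n$. In case (b), the group $\mathbf G$
contains $\id+X$ for every $X\in\h_k$, and this element sends $y$ to
$y^{X(y_1)}$. Now use Lemma~\ref{lem:values}(a).

\emph{Step 2: the coefficients along curves.}
Write $H(y(t))=\sum_{m\ge1}h_m(y)t^m$. Each $h_m$ is a polynomial map on
$\mathcal A$ of degree at most $m$, and $h_m(s\star y)=s^mh_m(y)$. Choose
open neighborhoods $U'\Subset U\Subset Y$ of $y_*$ and put
$M_m=\sup_U|h_m|$.

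If $M_m^{1/m}$ is bounded, then $H$ converges. To see this, take linear
coordinates $(z_1,z')$ with $\xi=(1,0)$, and let
$\Psi(z)=y_*(z_1)+(0,z')$. This is a local biholomorphism. The series
$(H\circ\Psi)(t,t^{k+1}x')$ converges near $(t,x')=0$. The substitution
sends distinct monomials to distinct monomials and multiplies degrees by at
most $k+2$. Hence the coefficients of $H\circ\Psi$ have an exponential
bound.

Suppose from now on that $H$ diverges. There is then a sequence of degrees
$N\to\infty$ along which $R=M_N^{1/(N-1)}$ tends to infinity and
\begin{equation}\label{eq:record}
 M_m\le R^{m-1}\qquad(2\le m\le N).
\end{equation}

\emph{Step 3: a bound on every translate.}
Fix $f\in\Gamma$. For $y\in U'$ define $x(t)$ by
\[
 f^{-1}\bigl((f\cdot y)(t)\bigr)=y(t)+t^{k+1}x(t).
\]
It is holomorphic on a fixed disk and satisfies $|x(t)|\le C_f|t|$,
uniformly in $y$. For large $N$ and $|t|\le1/(2R)$ we thus have
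$y^{x(t)}\in U$. By \eqref{eq:record}, the holomorphic function
\[
 \Phi(t)=\sum_{m\le N}h_m(y^{x(t)})\,t^m
\]
is bounded by $(M_1+1)/R$ on this disk. The identity $Hf=\tilde fH$ shows
that $\tilde f\circ\Phi$ agrees with $H((f\cdot y)(t))$ through degree $N$.
Also $|\tilde f\circ\Phi|\le C_f'/R$. Cauchy's estimate gives
\begin{equation}\label{eq:translate}
 |h_N(f\cdot y)|\le C_f'\,2^NR^{N-1}=C_f'\,2^NM_N\qquad(y\in U').
\end{equation}
The base $2$ of the exponential does not depend on $f$.

\emph{Step 4: the limiting profile.}
Choose a smooth projective compactification $\widehat Y$ of $Y$ on which the
inclusion in $\mathcal A$ extends to a morphism to the projective completion
of $\mathcal A$. Let $\theta$ be the pullback of the Fubini--Study form. Put
\[
 u_N=\frac1N\log\frac{|h_N|}{M_N},\qquad
 v_N=u_N-\frac12\log(1+|y|^2).
\]
The functions $v_N$ extend to $\theta$-plurisubharmonic functions, and
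$\sup_Uu_N=0$. A subsequence therefore converges in $L^1$ to a
$\theta$-plurisubharmonic function $v$. Let $u$ be the corresponding
plurisubharmonic limit of the $u_N$ on $Y$. Homogeneity and
\eqref{eq:translate} give
\begin{equation}\label{eq:profile}
 u(\lambda\star y)=u(y)+\log|\lambda|,\qquad
 u\le\log2\ \text{ on }f\cdot U'\quad(f\in\Gamma).
\end{equation}
These hold first almost everywhere, and then everywhere by
plurisubharmonicity.

The map $\phi(y)=\lambda^{-1}\star(f_0\cdot y)$ is a biholomorphism of $Y$
fixing $y_*$. In a chart at $y_*$ there are $\rho>0$ and $\Lambda>1$ such
that $\phi^{-i}$ maps the ball of radius $\rho\Lambda^{-i}$ into $U'$, for
all $i\ge0$. For $y$ in that ball and $f\in\Gamma$, \eqref{eq:profile} gives
\[
 u(f\cdot y)=u\bigl(ff_0^i\cdot\phi^{-i}(y)\bigr)-i\log|\lambda|
 \le\log2-i\log|\lambda|.
\]
Thus $u\circ f$ has Lelong number at least
$c=\log|\lambda|/\log\Lambda>0$ at $y_*$. Lelong numbers are invariant under
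biholomorphisms. Hence $v$ has Lelong number at least $c$ at every point of
the Zariski-dense set $\Gamma\cdot y_*$. This contradicts Siu's theorem.
\end{proof}

\section{A lower bound for the truncation radius}\label{sec:lower}

\subsection{Norms and the threshold radius}
For a formal map $\varphi=\sum_{m\ge1}\varphi_m$, written in homogeneous
components, let $\|\varphi_m\|=\sup_{B_1}|\varphi_m|$ and
\[
 \|\varphi\|_s=\sum_m s^m\|\varphi_m\|,\qquad \|\varphi\|=\|\varphi\|_1,
 \qquad \|\varphi\|'=\sum_m m\|\varphi_m\|.
\]
Write $[\varphi]_N$ for the truncation through degree $N$. On a Hilbert
space, a homogeneous polynomial and its symmetric multilinear form have the
same norm \cite{Banach}. Consequently
\begin{equation}\label{eq:norms}
\begin{gathered}
 \|\varphi\circ\psi\|\le\|\varphi\|_{\|\psi\|},\qquad
 \|D\varphi\cdot w\|\le\|\varphi\|'\|w\|,\\
 \|\varphi_m\circ(\id+w)-\varphi_m\|\le\bigl((1+\|w\|)^m-1\bigr)\|\varphi_m\|.
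\end{gathered}
\end{equation}
For maps and vector fields, put $\varphi^{[r]}(z)=r^{-1}\varphi(rz)$.

Suppose that $H$ diverges. For large $N$, define $r_N>0$ and $P_N$ by
\[
 \sum_{m=2}^N\|H_m\|r_N^{m-1}=1,\qquad P_N=[H^{[r_N]}]_N.
\]
The sequence $r_N$ is nonincreasing and tends to zero, and $\|P_N\|=2$. Each
fixed nonlinear component of $P_N$ tends to zero. Hence
\begin{equation}\label{eq:escape}
 \|P_N\|'\longrightarrow\infty.
\end{equation}

We consider two conditions on a group $\Delta<\cS\cap\Diff_1$.
\begin{enumerate}
\item[(R)] For every $K$ there are $k\ge1$, fields
$X_1,\ldots,X_p\in L_k(\Delta\cap\Diff_K)$, and $C>0$ such that every unit
vector $z$ can be written as $z=\sum c_iX_i(z)$ with $c_i\in\C$ and
$|c_i|\le C$.
\item[(I)] For every unit vector $z$ there are $k\ge1$ and
$X\in L_k(\Delta)$ with $\re\langle X(z),z\rangle<0$.
\end{enumerate}
The first controls the radial derivative. The second provides inward motion.

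\subsection{The estimate from germs of high tangency}
A germ $f\in\Diff_1$ is the time-one map of the formal vector field
\[
 \log f=\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,T^i(\id),\qquad
 T\varphi=\varphi\circ f-\varphi.
\]
This construction commutes with formal changes of coordinates.

\begin{proposition}[Lower bound]\label{prop:lower}
Suppose that $H$ diverges and that some $\Delta<\cS\cap\Diff_1$ satisfies
\textup{(R)}. For every $\alpha>0$, we have $r_N\ge N^{-\alpha}$ for all
large $N$.
\end{proposition}
\begin{proof}
Choose an integer $K>4/\alpha$, and take $k$ and $X_1,\ldots,X_p$ from (R).
Put $\Delta_K=\Delta\cap\Diff_K$. The real span of the logarithms of
$j^{k+1}\Delta_K$ is invariant under conjugation by $\Delta_K$. By Zariski
density it is an ideal in the Lie algebra of the unipotent group
$G_k(\Delta_K)$. Its exponential is an algebraic subgroup containing
$j^{k+1}\Delta_K$, so it is the whole Lie algebra.

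We can therefore choose finite real combinations
$Y_i=\sum_f a_{i,f}\log f$, with $f\in\Delta_K$, such that
$Y_i=X_i+O(|z|^{k+2})$. Put $\widetilde Y_i=\sum_fa_{i,f}\log\tilde f$. Then
\begin{equation}\label{eq:fields}
 DH\cdot Y_i=\widetilde Y_i\circ H,
\end{equation}
and $\widetilde Y_i$ also has leading term $X_i$. Constants below are
independent of $N$.

Set $\rho=N^{-2/K}$. Each of the finitely many germs $f$ and $\tilde f$ just
used belongs to $\Diff_K$. After rescaling by $\rho$, it is within $CN^{-2}$
of the identity in the norm $\|\cdot\|$. By \eqref{eq:norms}, its operator
$T$, truncated at degree $N+k$, has norm at most $1/2$ for large $N$. The
logarithmic series then gives
\[
 \|[Y^{[\rho]}]_{N+k}\|\le C\qquad(Y=Y_i\text{ or }\widetilde Y_i).
\]
If $2r\le\rho^2$, it follows that
\begin{equation}\label{eq:leading}
 \bigl\|[Y^{[r]}]_{N+k}-r^kX_i\bigr\|_2\le Cr^{k+1}.
\end{equation}
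Indeed, the finitely many components of degrees $k+2,\ldots,2k+2$ contribute
$O(r^{k+1})$. For $m\ge2k+3$ we have
\[
 2^m\|Y_m^{[r]}\|=2(2r/\rho)^{m-1}\|Y_m^{[\rho]}\|
 \le2(2r)^{k+1}\|Y_m^{[\rho]}\|.
\]

Suppose that $r_N<N^{-\alpha}$ for infinitely many $N$. For large such $N$,
the radius $r=r_N$ satisfies $2r\le\rho^2$. Both fields in
\eqref{eq:fields} vanish to order $k+1$. Through degree $N+k$, that equation
therefore involves only $[H]_N$. Rescaling gives
\[
 [DP_N\cdot Y_i^{[r]}]_{N+k}=[\widetilde Y_i^{[r]}\circ P_N]_{N+k}.
\]
The polynomial $DP_N\cdot X_i$ has degree at most $N+k$. Divide by $r^k$ and
use \eqref{eq:norms}, \eqref{eq:leading}, and $\|P_N\|=2$. We obtain
\[
 \|DP_N\cdot X_i\|\le C+Cr\|P_N\|'.
\]
If $\varphi_m$ is homogeneous of degree $m$, then
$m\varphi_m(z)=D\varphi_m(z)z$. Condition (R) gives
$m\|\varphi_m\|\le C\sum_i\|D\varphi_m\cdot X_i\|$. Summing over the
components of $P_N$ yields
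\[
 \|P_N\|'\le C+Cr_N\|P_N\|'.
\]
Since $r_N\to0$, this contradicts \eqref{eq:escape}.
\end{proof}

\section{Inward motion and an upper bound}\label{sec:upper}

\subsection{Flows from rescaled words}
\begin{lemma}[Approximation of a leading flow]\label{lem:flow}
Let $\Delta<\cS\cap\Diff_1$ and $X\in L_k(\Delta)$. For every sufficiently
small $\tau>0$ there are elements $f_r\in\Delta$ such that, as $r\to0$, both
$f_r^{[r]}$ and $\tilde f_r^{[r]}$ extend holomorphically to $B_4$ and
converge uniformly there to the time-$\tau$ flow of $X$.
\end{lemma}
\begin{proof}
Write $j=j^{k+1}$ and $x=\id+X\in G_k(\Delta)$. A Zariski-dense subgroup of
a real unipotent group has cocompact closure
\cite[Theorem~2.1]{Raghunathan}. Thus $G_k(\Delta)=O\cdot j\Delta$ for a
relatively compact open neighborhood $O$ of the identity. There is a finite
set $F\subset\Delta$ with $x\overline O\subset O\cdot jF$. Starting with
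$c_0=\id$, choose $c_m\in O$ and $s_m\in F$ such that
$xc_m=c_{m+1}\,j s_m$.

Represent each $c_m$ by its polynomial germ of degree at most $k+1$, and put
$\phi_m=c_{m+1}s_mc_m^{-1}$. These germs are holomorphic and bounded on one
ball, and each has $(k+1)$-jet $x$. Hence
\[
 \phi_m^{[r]}=\id+r^kX+O(r^{k+1})\quad\text{on }B_5,
\]
uniformly in $m$. For $m=\lfloor\tau r^{-k}\rfloor$, the composition
$\phi_{m-1}^{[r]}\cdots\phi_0^{[r]}$ is an Euler approximation to the
time-$\tau$ flow. It converges to that flow on $B_4$ if $\tau$ is small.

Set $f_r=s_{m-1}\cdots s_0=c_m^{-1}\phi_{m-1}\cdots\phi_0$. The maps
$(c_m^{-1})^{[r]}$ tend to the identity, so $f_r^{[r]}$ has the same limit.
For $\tilde f_r$, repeat the argument with the jets $(jH)c_m(jH)^{-1}$ and
the germs $\tilde s_m$. Conjugation by $jH$ fixes $x$.
\end{proof}

\subsection{Continuation beyond the threshold}
\begin{proposition}[Upper bound]\label{prop:upper}
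Suppose that $H$ diverges and that some $\Delta<\cS\cap\Diff_1$ satisfies
\textup{(I)}. There are $\alpha_0>0$ and $C>0$ such that
$r_N\le CN^{-\alpha_0}$ for all large $N$.
\end{proposition}
\begin{proof}
\emph{Step 1: sectors that are moved inside the ball.}
Fix a unit vector $z_0$ and a field $X$ given by (I). Near $z_0$, the norm
decreases strictly along the flow of $X$. For small $\tau>0$, the
time-$\tau$ map therefore sends the segment $[0,z_0]$ into $B_1$. It also
sends $\overline B_{1/2}$ into $B_1$. By continuity the same holds for the
closure of $\{tz:0\le t\le1+\delta,\ z\in V\}$, for some $\delta>0$ and some
neighborhood $V$ of $z_0$ in the unit sphere.

Cover the sphere by finitely many such $V$ and take the smallest $\delta$.
Choose an integer $J\ge4$ such that every arc
$\{e^{i\vartheta}z:|\vartheta|\le2\pi/J\}$ of the sphere lies in one of
them. Put
\[
 S_0=\{|t|<\tfrac12\}\cup\{0<|t|<1+\delta,\ |\arg t|<2\pi/J\},\qquad
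 S_a=e^{2\pi ia/J}S_0,
\]
with $a$ taken modulo $J$. We apply Lemma~\ref{lem:flow} to the finitely
many flows. For all small $r$, every unit vector $z$, and every $a$, there
is $f_a\in\Delta$ with these properties:
\begin{itemize}
\item $f_a^{[r]}$ is holomorphic on $B_4$ and maps $S_az$ into $B_1$;
\item $(\tilde f_a^{[r]})^{-1}$ extends to a holomorphic map $B_2\to B_3$.
\end{itemize}
The second property holds because $\tau$ is small, so that
$\tilde f_a^{[r]}$ is close to the identity on $B_4$.

\emph{Step 2: sectorial extensions.}
Let $N$ be large, put $r=r_N$, and fix a unit vector $z$. Since $P_N$ maps
$B_1$ into $B_2$, the function
\[
 Q_a(t)=(\tilde f_a^{[r]})^{-1}\circ P_N\circ f_a^{[r]}(tz)
\]
is holomorphic on $S_a$ and bounded by $3$. The identity
$Hf_a=\tilde f_aH$ shows that it agrees with $H^{[r]}(tz)$ through degree
$N$. Thus all differences $Q_a-Q_b$ vanish to order $N+1$ at zero.

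The Schwarz lemma on $\{|t|<1/2\}$ gives $|Q_a-Q_0|\le6\cdot2^{-N}$ on the
circle $|t|=1/4$. Put $R=1+\delta/2$. The domain $S_a\cap S_{a+1}$ is
star-shaped and contains the segment
\[
 \sigma_a=\{\tfrac14\le|t|\le R,\ \arg t=(2a+1)\pi/J\}.
\]
Apply the Schwarz lemma after a Riemann map of this domain. We obtain
\begin{equation}\label{eq:jump}
 |Q_a-Q_{a+1}|\le6\kappa^N\quad\text{on }\sigma_a,
\end{equation}
where $\kappa\in[1/2,1)$ depends only on $J$ and $\delta$.

\emph{Step 3: the coefficient estimate.}
For $m\le N$,
\[
 H_m^{[r]}(z)=\frac1{2\pi i}\int_{|t|=1/4}Q_0(t)\,t^{-m-1}\,dt.
\]
Replace $Q_0$ by $Q_a$ on the arc between $\sigma_{a-1}$ and $\sigma_a$.
Then move that arc to the circle of radius $R$, inside $S_a$. The
contributions of the radial segments cancel up to the differences in
\eqref{eq:jump}. Therefore
\[
 \|H_m^{[r]}\|\le3R^{-m}+C4^m\kappa^N,
\]
with $C$ independent of $m$ and $N$. Choose $c\in(0,1)$ with
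$(4R)^c\kappa\le1$. Then $\|H_m^{[r]}\|\le(3+C)R^{-m}$ for $m\le cN$.

Put $R'=1+\delta/4$. Each fixed nonlinear component of $H^{[r_N]}$ tends to
zero as $N\to\infty$. Dominated convergence now gives
\[
 \sum_{2\le m\le cN}\|H_m\|(R'r_N)^{m-1}\longrightarrow0.
\]
Thus $r_{\lfloor cN\rfloor}\ge R'r_N$ for all large $N$. Iteration proves
the proposition with $\alpha_0=\log R'/\log(2/c)$.
\end{proof}

\begin{corollary}[Convergence criterion]\label{cor:criterion}
If a subgroup of $\cS\cap\Diff_1$ satisfies \textup{(R)} and \textup{(I)},
then $H$ converges.
\end{corollary}
\begin{proof}
Otherwise Proposition~\ref{prop:lower}, applied with $\alpha<\alpha_0$,
contradicts Proposition~\ref{prop:upper}.
\end{proof}

\subsection{Large groups tangent to the identity}
\begin{proposition}\label{prop:tangent}
If $\cS\cap\Diff_1$ contains a large group $\Delta$, then $H$ converges.
\end{proposition}
\begin{proof}
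A sufficiently deep derived subgroup of $\Delta$ lies in $\Diff_K$. It is
large by Lemma~\ref{lem:brackets}. Lemma~\ref{lem:values}(a) and compactness
of the sphere give (R).

Suppose that (I) fails at a unit vector $z$. The space
$L=\bigoplus_kL_k(\Delta)$ is a real Lie algebra. The complex-linear
functional $\ell(Y)=\langle Y(z),z\rangle$ takes only imaginary values on
$L$, since $L_k(\Delta)=-L_k(\Delta)$. By Lemmas~\ref{lem:brackets}
and~\ref{lem:values}(b), there is $Y=Y_1+iY_2$, with $Y_1,Y_2\in L$, such
that $Y(z)=z$ and $DY(z)=0$. For $X\in L_k(\Delta)$, Euler's identity gives
$[Y,X](z)=(k+1)X(z)$. Hence
\[
 \ell([Y_1,X])+i\,\ell([Y_2,X])=(k+1)\,\ell(X).
\]
The second term on the left is real, and the other two terms are imaginary.
Thus $\ell([Y_2,X])=0$. By linearity, $\ell([Y_2,Z])=0$ for every
$Z\in\C L$.

When $Z(z)=0$ this says that $\langle DZ(z)Y_2(z),z\rangle=0$.
Lemma~\ref{lem:values}(b) forces $Y_2(z)=0$. But then $\ell(Y_1)=1$, which
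is not imaginary. This proves (I), and Corollary~\ref{cor:criterion}
applies.
\end{proof}

\section{Exact jets from iterated commutators}\label{sec:commutators}
We call a real algebraic group \emph{distal} if it is an extension of a
compact group by a unipotent group. The Zariski components of a distal group
are connected. Its images under algebraic homomorphisms are algebraic, as is
its commutator subgroup when it is connected. We use Auslander's theorem in
the following form \cite[Theorem~8.24]{Raghunathan}: if $\Lambda$ is a
discrete subgroup of a Lie group $G$ and $R$ is a closed connected solvable
normal subgroup, then the closure of the image of $\Lambda$ in $G/R$ has
solvable identity component.

\begin{lemma}[Density]\label{lem:density}
A Zariski-dense subgroup $\Lambda$ of a connected perfect distal group $P$
is dense in the usual topology.
\end{lemma}
\begin{proof}
Let $N$ be the identity component of the closure of $\Lambda$. Its Lie
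algebra is normalized by $\Lambda$, so $N$ is normal in $P$. The image of
$\Lambda$ in $P/N$ is discrete.

Compact linear groups are algebraic, so $\Lambda$ is dense in the quotient
of $P$ by its unipotent radical. It is therefore dense in the quotient of
$P/N$ by its radical. This quotient is semisimple, and it is solvable by
Auslander's theorem. It follows that $P/N$ is solvable. Being perfect, it is
trivial.
\end{proof}

\begin{proposition}[Lifting a perfect group of jets]\label{prop:lifting}
Let $\Gamma<\cS$ and $l\ge0$. Suppose that the closure $P$ of
$j^{l+1}\Gamma$, in the usual topology, is connected and perfect. Then
$P\subset j^{l+1}\cS$.

More precisely, there are a ball $B$ and a neighborhood $W$ of the identity
in $P$ with the following property. Every $p\in W$ is the jet of some
$f\in\cS$ such that $(f,\tilde f)$ is a locally uniform limit on $B$ of
pairs $(\gamma,\tilde\gamma)$ with $\gamma\in\Gamma$. These maps are bounded
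on $B$ independently of $p$.
\end{proposition}
\begin{proof}
Write $j=j^{l+1}$. We may assume that $P$ is nontrivial. Fix a Euclidean
norm on its Lie algebra. Constants in this proof depend only on $P$ and the
norms.

For $f\in\cS$, let $|f|_\rho$ be the largest displacement on $B_\rho$ of the
four maps $f^{\pm1},\tilde f^{\pm1}$. It is infinite unless all four are
holomorphic there. If $|f|_\rho,|g|_\rho\le a\le\delta/6$ and $\delta<\rho$,
then
\begin{equation}\label{eq:commutator}
 \bigl|[f,g]\bigr|_{\rho-\delta}\le4a^2/\delta.
\end{equation}
Indeed, write $f=\id+u$, $g=\id+v$, and $w=f^{-1}g^{-1}(z)$. Then
\[
 [f,g](z)-z=\bigl(u(g(w))-u(w)\bigr)-\bigl(v(f(w))-v(w)\bigr).
\]
All these points lie in $B_{\rho-\delta/2}$, where $Du$ and $Dv$ are bounded
by $2a/\delta$. The other three maps are treated in the same way.

\emph{Step 1: a sequence of spanning sets.}
Let $\varepsilon>0$ be small. By density, choose a finite symmetric set
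$A_0\subset\Gamma$ such that the vectors $\log jf$, $f\in A_0$, have norm at
most $2\varepsilon$ and their convex hull contains the ball of radius
$c\varepsilon$. The linear parts of these germs are within $C\varepsilon$ of
the identity. After a sufficiently strong dilation of coordinates, we have
$|f|_2\le C'\varepsilon$ for $f\in A_0$. Displacements will be measured in
the dilated coordinates, and jets in the original ones.

Put $A_{i+1}=\{[f,g]:f,g\in A_i\}$ and $\rho_i=1+2^{-i}$. These sets are
symmetric. Let $a_i$ be the maximum of $|f|_{\rho_i}$ and $|\log jf|$ over
$A_i$. Let $e_i$ be the radius of the largest centered ball contained in the
convex hull of $\log jA_i$. Estimate \eqref{eq:commutator} and the
Campbell--Hausdorff formula give
\[
 a_{i+1}\le C2^ia_i^2,\qquad e_{i+1}\ge ce_i^2-Ca_i^3.
\]
The second inequality uses that brackets span the Lie algebra of $P$. For
small $\varepsilon$, induction gives $a_i\le(C''\varepsilon)^{2^i}$ and
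$e_i\ge(c'\varepsilon)^{2^i}$. Put $b_i=\varepsilon^{2^i}$ and
$\sigma=1/100$. Decreasing $\varepsilon$, we may assume that
\begin{equation}\label{eq:round}
 a_i\le b_i^{1-\sigma},\qquad e_i\ge b_i^{1+\sigma}\qquad(i\ge0).
\end{equation}

\emph{Step 2: halving the error.}
Let $p\in P$ satisfy $0<\eta=|\log p|\le\varepsilon^{1/4}$. Choose $i$ with
$b_i^{1/2}<\eta\le b_i^{1/4}$. By Carath\'eodory's theorem,
\[
 \log p=\sum_{\nu=0}^{\dim P}t_\nu\log jf_\nu,\qquad
 f_\nu\in A_i,\quad t_\nu\ge0,\quad\sum_\nu t_\nu\le\eta/e_i.
\]
Let $w=\prod_\nu f_\nu^{\lfloor t_\nu\rfloor}$. The Campbell--Hausdorff
formula and \eqref{eq:round} give
\[
 |\log((jw)^{-1}p)|\le C\bigl(a_i+(\eta a_i/e_i)^2\bigr)
 \le C\eta\bigl(b_i^{1/2-\sigma}+b_i^{1/4-4\sigma}\bigr)\le\eta/2.
\]
The displacements on $B_1$ of all the letters of $w$ have sum at most
$\eta a_i/e_i\le\eta\,b_i^{-2\sigma}\le\eta^{1-8\sigma}$.

\emph{Step 3: the limit.}
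Repeat Step 2 with $(jw)^{-1}p$ in place of $p$, stopping if the error
vanishes. We obtain words $w_1,w_2,\ldots$ such that
$\gamma_m=w_1\cdots w_m$ satisfies $j\gamma_m\to p$. The total displacement
of all their letters is at most
$\sum_{m\ge0}(2^{-m}\varepsilon^{1/4})^{1-8\sigma}<1/2$. Hence every
$\gamma_m$ and $\tilde\gamma_m$ maps $B_{1/2}$ holomorphically into $B_1$.

By Montel's theorem, a subsequence of these pairs converges to a pair
$(f,g)$. Convergence of Taylor coefficients gives $jf=p$ and $Hf=gH$. Thus
$f\in\cS$ and $g=\tilde f$. This proves the second assertion. The first
follows because $W$ generates $P$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}
We first describe the linear part when all its eigenvalues have modulus one.
On each composition factor of $\C^n$, the group is irreducible and has
bounded traces. It is bounded there by Burnside's theorem. Thus its real
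Zariski closure $G_0(\Gamma)$ is distal. So is every $G_l(\Gamma)$, because
the kernel of the linear part is unipotent. If $G_0(\Gamma)$ is connected,
all these groups are connected and the projections between them are
surjective.

\subsection{Large groups}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\Gamma<\cS$ be large. If some linear part has an eigenvalue off the
unit circle, apply Proposition~\ref{prop:expanding}(b) to that element or
its inverse.

Suppose that all eigenvalues have modulus one. Pass to a finite-index
subgroup, and then to a sufficiently deep derived subgroup, so that
$G_0(\Gamma)$ is connected and perfect, possibly trivial. The group remains
large by Lemma~\ref{lem:brackets}. Let $k<l$ witness this, and write
$j=j^{l+1}$.

Let $P$ be the last term of the derived series of $G_l(\Gamma)$. It is
connected, perfect, and distal, and it maps onto $G_0(\Gamma)$. The jets of
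a deep derived subgroup of $\Gamma$ are Zariski dense in $P$.
Lemma~\ref{lem:density} and Proposition~\ref{prop:lifting} give
$P\subset j\cS$.

Put $\Delta=\cS\cap\Diff_1$ and $Z=G_l(\Delta)$. Since $\Delta$ is normal in
$\cS$, the group $P$ normalizes $Z$, and $PZ$ is a distal algebraic group.
Every $\gamma\in\Gamma$ has the same linear part as some $p\in P$, and then
$p^{-1}j\gamma\in j\Delta$. Hence $G_l(\Gamma)\subset PZ$.

An element of $P$ with trivial linear part belongs to $j\Delta$. It follows
that every element of $G_l(\Gamma)$ with trivial linear part belongs to $Z$.
Therefore $L_k(\Gamma)\subset L_k(\Delta)$ and
$L_l(\Gamma)\subset L_l(\Delta)$. So $\Delta$ is large, and $H$ converges by
Proposition~\ref{prop:tangent}.
\end{proof}

\subsection{Zariski-dense linear parts}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\Gamma<\cS$ satisfy the hypothesis. Every nonzero vector has a
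Zariski-dense orbit under the linear part. If some eigenvalue is off the
unit circle, apply Proposition~\ref{prop:expanding}(a).

Otherwise the linear part is bounded, since it is irreducible. Choose the
Hermitian product to be invariant. There is no connected algebraic group
strictly between $\Sp(n,\C)$ and $\SL(n,\C)$. After passing to the
commutator subgroup of a finite-index subgroup, we may thus assume that
$\mathsf K=G_0(\Gamma)$ is a compact form of one of these two groups. It is
transitive on the unit sphere.

For $z\ne0$, the stabilizer of $z$ in $\mathsf K_\C$ fixes only the vectors
of $\C z$, and each of its nonzero invariant subspaces contains $z$. The
first property shows that $\X_k$ has no nonzero $\mathsf K$-fixed element
for $k\ge1$. Such a field would be a multiple of the Euler field by an
invariant polynomial of degree $k$. Consequently every $G_l(\Gamma)$ is
perfect. By Lemma~\ref{lem:density} and Proposition~\ref{prop:lifting},
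\begin{equation}\label{eq:alljets}
 G_l(\Gamma)\subset j^{l+1}\cS\qquad(l\ge0).
\end{equation}

\emph{Infinitely many leading terms.}
Suppose that $L_k(\Gamma)\ne0$ for infinitely many $k$. Put
$\Delta=\cS\cap\Diff_1$. By \eqref{eq:alljets},
$L_k(\Gamma)\subset L_k(\Delta\cap\Diff_k)$. The space $\C L_k(\Gamma)$ is
invariant under $\mathsf K_\C$. When it is nonzero, its values at $z$ form a
nonzero subspace invariant under the stabilizer of $z$. This subspace
contains $z$. Transitivity of the compact group $\mathsf K$ makes the
coefficients uniformly bounded, which gives (R).

For a nonzero $X\in L_k(\Gamma)$, the polynomial $\langle X(z),z\rangle$ is
nonzero and has bidegree $(k+1,1)$. Since $k\ge1$, its real part does not
vanish identically on the sphere. Invariance of $L_k(\Gamma)$ under
$\mathsf K$ and under change of sign gives (I).
Corollary~\ref{cor:criterion} applies.

\emph{Finitely many leading terms.}
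Suppose that $L_m(\Gamma)=0$ for all $m>l$. The inverse limit $\widehat G$
of the groups $G_m(\Gamma)$ is a group of formal diffeomorphisms, and it
projects isomorphically onto $G_l(\Gamma)$. The germs constructed in
Proposition~\ref{prop:lifting} are limits of elements of $\Gamma$, so they
belong to $\widehat G$. Hence $\widehat G\subset\cS$.

Let $\widehat{\mathsf K}$ be a maximal compact subgroup of $\widehat G$. It
projects isomorphically onto $\mathsf K$, and it lies in a finite power of
the neighborhood $W$. By the Schwarz lemma, the maps $f$ and $\tilde f$ with
$f\in\widehat{\mathsf K}$ are holomorphic and uniformly bounded on a common
ball. The Haar averages
\[
 A=\int_{\widehat{\mathsf K}}Df(0)^{-1}f\,df,\qquad
 \widetilde A=\int_{\widehat{\mathsf K}}Df(0)^{-1}\tilde f\,df
\]
are therefore convergent and tangent to the identity. They satisfy
$Af=Df(0)A$ and $\widetilde A\tilde f=Df(0)\widetilde A$. Thus
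$\widetilde AHA^{-1}$ commutes with $\mathsf K$. Its nonlinear components
are $\mathsf K$-fixed and hence zero. So $H=\widetilde A^{-1}A$ converges.
\end{proof}

\subsection{Real-analytic germs}
\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
The Taylor series of the smooth conjugacy is a formal conjugacy between the
complexified groups. It converges by Theorem~\ref{thm:large} or
Theorem~\ref{thm:linear}. Its coefficients are real, so its sum is a
real-analytic conjugacy.
\end{proof}

\end{document}
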